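\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Psef}{\overline{\operatorname{Eff}}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}

\begin{document}

\title{Cones of cycles on flag bundles and spherical fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a principal bundle under a connected reductive group $G$ on a smooth projective curve, and let $Y$ be a smooth projective $G$-variety. We describe the pseudoeffective cone of $F\times^GY$ in every dimension in terms of Borel-stable cycles and the Harder--Narasimhan type of $F$. The cone is polyhedral if $Y$ is spherical. The description remains valid over a base of any dimension, provided that $F$ has a parabolic reduction with nef adjoint bundle.

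For a flag bundle $F/P$ over a curve, all pseudoeffective and nef cones are simplicial, and we find their generators. This extends Fulger's theorem on projective bundles to every $G/P$ and gives an optimal lower bound for heights of subvarieties. In characteristic zero, and under a genericity condition on the Levi bundle, we also decide exactly which pseudoeffective classes are effective.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%----------------------------------------
\section{Introduction}

\subsection{Pseudoeffective cones and twisted cycles}
We first recall the cones in question. Let $M$ be a smooth projective variety over an algebraically closed field $k$. Write $N_j(M)=N^{\dim M-j}(M)$ for the space of real $j$-cycles modulo numerical equivalence. A class is \emph{effective} if it is a nonnegative real combination of classes of subvarieties. The \emph{pseudoeffective cone} $\Psef_j(M)$ is the closure of the set of effective classes, and the \emph{nef cone} $\Nef^j(M)\subseteq N^j(M)$ is its dual.

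Apart from curves and divisors, these cones are known for few varieties, and they can behave badly: a nef class need not be pseudoeffective, and a product of nef classes need not be nef \cite{DELV}. For bundles of homogeneous varieties over a curve, earlier work falls into two groups.
\begin{itemize}
\item \emph{Projective bundles, all dimensions.} Fulger \cite{Fulger} computed every $\Psef_j(\mathbb P(E))$ from the Harder--Narasimhan polygon of $E$, extending Miyaoka's results on divisors \cite{Miyaoka}. There are analogues for a fiber product of two projective bundles \cite{Karmakar}, for parabolic projective bundles \cite{BBM}, and for certain projective bundles over bases of higher dimension \cite{Misra,MisraSingh}.
\item \emph{Flag bundles, divisors and curves.} The cones of divisors on Grassmann bundles were found in \cite{BP,BHP}, and their parabolic versions in \cite{BV}. Fan, Luo and Qu \cite{FLQ} computed the big, ample and intermediate movable cones of divisors on an arbitrary flag bundle in characteristic zero.
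\end{itemize}
As far as we know, the remaining dimensions were open already for the Grassmann bundle of planes in a vector bundle of rank four. Fulger's induction uses linear projection from a projective subbundle, which is special to projective space. We give a method that works for any fiber.

Let $G$ be a connected reductive group with Borel subgroup $B$ and maximal torus $T\subseteq B$. Let $F$ be a principal $G$-bundle on a smooth projective variety $S$. We call a reduction $F_Q$ of $F$ to a parabolic subgroup $Q\supseteq B$ \emph{nef} if the vector bundle $\ad(F_Q)=F_Q\times^Q\operatorname{Lie}Q$ is nef. Its \emph{type} is the linear map
\[
\nu:X(T)_{\mathbb Q}\longrightarrow N^1(S)
\]
that sends a character $\chi$ of $Q$ to $c_1(F_Q\times^Qk_\chi)$ and vanishes on the roots of the Levi factor $L$ of $Q$. On a curve in characteristic zero every bundle has a nef reduction, namely the canonical one, and $\nu$ is the Harder--Narasimhan type. In positive characteristic the same holds after a Frobenius pullback, which does not change the cones (see \S\ref{ss:nef}).

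Let $\rho:S'=F_Q/B\to S$ be the projection and $e$ its relative dimension. Let $\theta$ be the multiple of $(-K_{S'/S})^e$ that has degree one on the fibers. Fix a smooth projective $G$-variety $Y$, put $\cY=F\times^GY$, and let $\pi:\cY\to S$ be the projection. A subvariety $Z\subseteq S\times Y$ that is stable under the action of $B$ on $Y$ determines a subvariety $(F_Q\times_SZ)/B$ of $S'\times_S\cY$. We define the \emph{twisted class}
\[
[Z]_F=\rho_*\big(\theta\cdot[(F_Q\times_SZ)/B]\big)\in N_{\dim Z}(\cY).
\]

\begin{thmA}[Theorem \ref{thm:main}]\label{A}
Suppose that $F$ has a nef reduction, of type $\nu$. For every $j$, the cone $\Psef_j(\cY)$ is the closed convex cone generated by the classes $[Z]_F$ of the $B$-stable subvarieties $Z\subseteq S\times Y$ of dimension $j$. The ring $N^*(\cY)$, together with all these cones, depends on $F$ only through $\nu$.
\end{thmA}

When $S$ is a point, this is the numerical form of Hirschowitz's theorem on invariant cycles \cite{Hirschowitz}; see also \cite{FMSS}. In general $\cY$ may have no automorphisms at all, and the classes $[Z]_F$ need not be effective.

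The proof has two ingredients. The first is a relative form of Graham's equivariant positivity theorem \cite[Theorem 3.2]{Graham}, which we prove by his argument, itself adapted from Kumar and Nori \cite{KN}. The second is that $\theta$ behaves numerically like a section of $\rho$. The device of multiplying by a top power of a nef class and pushing forward also occurs in the proof of \cite[Proposition 1.4]{Fulger}.

\subsection{Flag bundles, nef cones and heights}
Suppose that $Y$ is \emph{spherical}, so that $B$ has finitely many orbits on it. For a $B$-orbit closure $O$, put $[O]_F=[S\times O]_F$. For $Y=G/P$ and $w\in W/W_P$, let $X_w=\overline{BwP}/P$, let $\ell(w)=\dim X_w$, and put $\sigma_w=[X_w]_F$.

\begin{thmA}[Theorem \ref{thm:flag}]\label{B}
Suppose that $F$ has a nef reduction.
\begin{enumerate}
\item If $S$ is a curve and $Y$ is spherical, every $\Psef_j(\cY)$ is rational polyhedral.
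\item For any $S$, the classes $\sigma_w$ form a basis of $N^*(F/P)$ over $N^*(S)$. If $(\sigma^w)$ is the dual basis for the pairing $\pi_*(a\cdot b)$, then
\begin{align*}
\Psef_j(F/P)&=\bigoplus_w\pi^*\Psef_{j-\ell(w)}(S)\cdot\sigma_w,\\
\Nef^j(F/P)&=\bigoplus_w\pi^*\Nef^{j-\ell(w)}(S)\cdot\sigma^w.
\end{align*}
\end{enumerate}
\end{thmA}

Now let $S=C$ be a curve and let $f$ be the class of a fiber. Every class in $N_j(F/P)$ has a unique expression
\begin{equation}\label{eq:z}
z=\sum_{\ell(w)=j-1}a_w\,\sigma_w+\sum_{\ell(v)=j}b_v\,f\sigma_v,
\end{equation}
and $z$ is pseudoeffective exactly when all its coefficients are nonnegative. We deduce that on $F/P$ nef classes are pseudoeffective and products of nef classes are nef (Corollary \ref{cor:product}). We also obtain the best lower bound for the height of a subvariety of the generic fiber in terms of its Schubert expansion (Corollary \ref{cor:height}).

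\subsection{Effective cones and semistability}
Mumford's example \cite[Example I.10.6]{Hartshorne} shows that the effective cone of a ruled surface need not be closed. We determine how far this goes for flag bundles. Let $\operatorname{char}k=0$, let $F_Q$ be the canonical reduction of a bundle $F$ on $C$, and let $\Delta_Q$ be the set of simple roots of $L$. Call $F$ \emph{generic} if $F_Q\times^QV$ is stable for every irreducible representation $V$ of $L$. Over $\mathbb C$ this holds if the induced $L/Z(L)$-bundle comes from a unitary representation of $\pi_1(C)$ with Zariski dense image, by the Narasimhan--Seshadri--Ramanathan correspondence \cite{Ramanathan}.

\begin{thmA}[Theorem \ref{thm:eff}]\label{C}
Suppose that $F$ is generic. A pseudoeffective class \eqref{eq:z} is effective if and only if $b_{s_\alpha w}>0$ whenever $a_w>0$, $\alpha\in\Delta_Q$ and $\ell(s_\alpha w)=j$.
\end{thmA}

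The same argument extends the semistability criterion of Miyaoka and Fulger \cite[Proposition 1.5]{Fulger}.

\begin{thmA}[Theorem \ref{thm:ss}]\label{D}
Let $G$ be simple, $P\ne G$ and $1\le j\le\dim G/P$. Then $F$ is semistable if and only if every effective $j$-cycle on $F/P$ is nef.
\end{thmA}

\subsection{Example: Grassmann bundles}\label{ss:example}
Let $\operatorname{char}k=0$ and let $E$ be a vector bundle of rank $n$ on $C$. List its Harder--Narasimhan slopes, with multiplicity, as $\mu_1\ge\dots\ge\mu_n$, and put
\[
\delta_m^+=\mu_1+\dots+\mu_m,\qquad \delta_m^-=\mu_{n-m+1}+\dots+\mu_n.
\]
Let $\operatorname{Gr}_r(E)$ parametrize quotients of rank $r$. For a partition $\kappa$ with at most $r$ rows and $n-r$ columns, let $s_\kappa$ be the Schur polynomial in the Chern roots of the universal quotient. Define
\begin{equation}\label{eq:gr}
s_\kappa^\pm=s_\kappa-\sum_i\delta^\pm_{\kappa_i+r-i}\,f\,s_{\kappa-\square_i}.
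\end{equation}
Here $i$ runs over the rows from which a box can be removed, and $\kappa-\square_i$ is the resulting partition.

We show in \S\ref{ss:grassmann} that the pseudoeffective cone in codimension $c$ is spanned by the classes $s_\kappa^+$ with $|\kappa|=c$ and $fs_\kappa$ with $|\kappa|=c-1$. The nef cone has the same description with $s_\kappa^-$ in place of $s_\kappa^+$. For $r=1$ and $\xi=c_1(\mathcal O(1))$ we recover Fulger's generators $\xi^c-\delta_c^+f\xi^{c-1}$ and $f\xi^{c-1}$.

For $(r,n)=(2,4)$ and $c=2$, the three pseudoeffective generators are
\[
s_{(2)}-(\mu_1+\mu_2+\mu_3)fs_{(1)},\qquad s_{(1,1)}-\mu_1fs_{(1)},\qquad fs_{(1)}.
\]
If $E$ is generic, Theorem \ref{C} says that the first is effective exactly when $\mu_3>\mu_4$, and the second exactly when $\mu_1>\mu_2$.

%----------------------------------------
\section{Pseudoeffective cones and twisted cycles}\label{s:main}
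In this section $k$ has any characteristic and $S$ is a smooth projective variety of positive dimension. We fix a $G$-bundle $F$ on $S$, a nef reduction $F_Q$ of type $\nu$, and a smooth projective $G$-variety $Y$. Our goal is the following.

\begin{thm}\label{thm:main}\leavevmode
\begin{enumerate}
\item $\Psef_j(\cY)$ is the closed convex cone generated by the classes $[Z]_F$, where $Z\subseteq S\times Y$ is a $B$-stable subvariety of dimension $j$.
\item If $F_1$ is another $G$-bundle on $S$ with a nef reduction of type $\nu$, then $[Z]_F\mapsto[Z]_{F_1}$ defines an isomorphism of graded rings $N^*(\cY)\to N^*(F_1\times^GY)$. It identifies the pseudoeffective cones and the nef cones.
\end{enumerate}
\end{thm}

The roots of $B$ are positive and $\Delta$ is the set of simple roots. We write $\Phi_Q$ and $\Delta_Q$ for the roots and simple roots of $L$, so that $X(T)_{\mathbb Q}=X(Q)_{\mathbb Q}\oplus\mathbb Q\Phi_Q$. Base changes of a morphism keep its name, and pullbacks of classes are often left implicit. A product of nef divisor classes is a limit of positive multiples of products of very ample classes. Multiplication by it therefore preserves pseudoeffectivity.

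\subsection{Nef reductions}\label{ss:nef}
Let $S$ be a curve and $\operatorname{char}k=0$. The canonical reduction $F_Q$ has a semistable Levi bundle and satisfies $\nu(\alpha)>0$ for $\alpha\in\Delta\setminus\Delta_Q$. Its adjoint bundle is the part of slopes $\ge0$ in the Harder--Narasimhan filtration of $\ad(F)$; see \cite[\S10]{AB} and \cite{BH}. It is therefore nef.

Let $S$ be a curve and $\operatorname{char}k>0$. By Langer \cite{Langer}, the canonical reduction of a sufficiently high Frobenius pullback of $F$ has a strongly semistable Levi bundle. By Ramanan and Ramanathan \cite{RR}, the vector bundles associated with irreducible representations of $L$ are then strongly semistable. Hence the adjoint bundle of this reduction is an iterated extension of strongly semistable bundles of nonnegative slope, and it is nef. The corresponding base change of $\cY$ is a finite flat universal homeomorphism, so it identifies numerical groups and cones of cycles.

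Over a base of any dimension, a vector bundle has a nef reduction if it has a filtration by subbundles whose quotients $E_1,E_2,\dots$, listed from the bottom, make $\mathcal Hom(E_j,E_i)$ nef for all $i\le j$.

\subsection{Twisting by a Borel bundle}
Let $E$ be a principal $B$-bundle on a smooth projective variety $M$. For $\chi\in X(T)=X(B)$, put $c(\chi)=c_1(E\times^Bk_\chi)$. Since $E$ is Zariski locally trivial, $E\times^BY$ is glued from charts $M_i\times Y$ by maps $M_i\cap M_j\to B$.

Let $H$ be a closed normal subgroup of $B$. A subvariety of $E\times^BY$ is called \emph{$H$-stable} if it is so in every chart. As $H$ is normal, this does not depend on the trivializations.

A $B$-stable subvariety $Z\subseteq M\times Y$ is preserved by the gluing maps, so it defines a subvariety $Z^E\subseteq E\times^BY$. Every $B$-stable subvariety of $E\times^BY$ arises in this way. We extend $Z\mapsto Z^E$ linearly to cycles. In a chart this operation is the identity. Consequently it commutes with proper intersection with divisors of $M$. It also commutes with flat pullback and proper pushforward along a map $M_1\to M$, where we twist by the pullback of $E$ on $M_1$.

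We apply this to the $B$-bundle $F_Q\to S'$, which we call $F_B$. We have $F_B\times^BY=S'\times_S\cY$, and we denote this variety by $\cY'$. Put
\[
R:N^*(\cY')\longrightarrow N^*(\cY),\qquad R(a)=\rho_*(\theta\cdot a).
\]
Then $R\circ\rho^*$ is the identity and $[Z]_F=R\big([(\rho^*Z)^{F_B}]\big)$.

\subsection{Proof of Theorem \ref{thm:main}}
We need two propositions, which are proved in the next two subsections.

\begin{prop}\label{prop:stable}
Let $E$ be a $B$-bundle on $M$ as above. The class of any subvariety of $E\times^BY$ is a finite sum $\sum_im_i\cdot[Z_i^E]$, where each $Z_i\subseteq M\times Y$ is a $B$-stable subvariety and each $m_i$ is a monomial in the classes $c(\beta)$ of positive roots $\beta$.
\end{prop}

Let $S''=S'\times_SS'$, with projections $p_1,p_2$ and diagonal $\iota:S'\to S''$.

\begin{prop}\label{prop:theta}
Let $h=-K_{S'/S}$.
\begin{enumerate}
\item The class $h$ is nef and $h^{e+1}=0$.
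\item $\theta\cdot c(\chi)=\theta\cdot\rho^*\nu(\chi)$ for every $\chi\in X(T)$.
\item The class $\nu(\beta)$ is nef for every positive root $\beta$.
\item $\iota_*\theta=p_1^*\theta\cdot p_2^*\theta$ in $N^*(S'')$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathcal C$ be the closed cone generated by the twisted classes of a given dimension. Since $h$ is nef, $R$ preserves pseudoeffectivity, so $\mathcal C$ consists of pseudoeffective classes.

We claim that
\begin{equation}\label{eq:claim}
R(\eta\cdot[Z'^{F_B}])\in\mathcal C
\end{equation}
for every $B$-stable subvariety $Z'\subseteq S'\times Y$ and every product $\eta$ of nef divisor classes on $S$. To see this, twist the pullback of $Z'$ under the second projection by the bundle coming from the first:
\[
\mathcal Z=(p_2^*Z')^{p_1^*F_B}\subseteq S''\times_S\cY.
\]
For $a\in N^*(S')$, put $\Xi(a)=R\big(p_{1*}(p_2^*a\cdot[\mathcal Z])\big)$.

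Suppose first that $a$ is a product of very ample classes. General members of these linear systems cut $Z'$ properly, in an effective $B$-stable cycle $Z'_a$. The compatibilities of twisting give
\[
p_{1*}(p_2^*a\cdot[\mathcal Z])=[(p_{1*}p_2^*Z'_a)^{F_B}]=[(\rho^*\rho_*Z'_a)^{F_B}].
\]
Thus $\Xi(a)=[\rho_*Z'_a]_F$ lies in $\mathcal C$. Passing to a limit, we get $\Xi(\theta\eta)\in\mathcal C$.

On the other hand, Proposition \ref{prop:theta}(4) and the projection formula give
\[
\Xi(\theta\eta)=\rho_*p_{1*}\big(\iota_*\theta\cdot\eta\cdot[\mathcal Z]\big)=R\big(\eta\cdot\iota^*[\mathcal Z]\big).
\]
In a chart, $\mathcal Z$ is the inverse image of $Z'$ under the smooth map $p_2$, and $\iota$ is a section of $p_2$. So $\mathcal Z$ meets the diagonal properly and with multiplicity one, and $\iota^*[\mathcal Z]=[Z'^{F_B}]$. This proves \eqref{eq:claim}.

Now let $V\subseteq\cY$ be a subvariety. Write $\rho^*[V]=\sum_im_i\cdot[Z_i^{F_B}]$ as in Proposition \ref{prop:stable}. Let $\eta_i$ be obtained from $m_i$ by replacing each $c(\beta)$ with $\nu(\beta)$. By Proposition \ref{prop:theta}(2),
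\[
[V]=R(\rho^*[V])=\sum_iR(\eta_i\cdot[Z_i^{F_B}]).
\]
Each term lies in $\mathcal C$, by Proposition \ref{prop:theta}(3) and \eqref{eq:claim}. This proves (1). In particular, the twisted classes span $N^*(\cY)$.

For (2), note that $R$ is a ring homomorphism. Indeed, base change and Proposition \ref{prop:theta}(4) give
\[
R(a)R(b)=\rho_*p_{1*}\big(p_1^*(\theta a)\cdot p_2^*(\theta b)\big)=R(ab).
\]
Let $Z_1,\dots,Z_t\subseteq S\times Y$ be $B$-stable, and let $[Z_i]_B$ be their classes in the equivariant Chow ring \cite{EG}. Push their product forward to an element
\[
u\in A_B^*(S)=A^*(S)\otimes\operatorname{Sym}X(T).
\]
This element does not involve $F$. The class $[(\rho^*Z_i)^{F_B}]$ is the pullback of $[Z_i]_B$ along the flat equivariant map $F_Q\times Y\to S\times Y$. By flat base change, the product of these classes pushes forward to $u(c)\in N^*(S')$, the result of substituting $c(\chi)$ for each $\chi$ in $u$. Therefore
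\[
\pi_*\big([Z_1]_F\cdots[Z_t]_F\big)=\rho_*(\theta\cdot u(c))=u(\nu).
\]
All intersection numbers of twisted classes thus depend only on $\nu$. As these classes span, the intersection numbers determine their linear relations and their products. The statement about cones follows from (1).
\end{proof}

\subsection{Proof of Proposition \ref{prop:stable}}
We carry out the argument of \cite[Theorem 3.2]{Graham} over the base $M$. Choose a chain
\[
1=H_0\subset H_1\subset\dots\subset H_t=B
\]
of connected normal subgroups by adding the root subgroups in order of decreasing height, and then one-dimensional subtori. Each quotient $H_i/H_{i-1}$ is of one of two kinds. Either it is $\mathbb G_a$ and conjugation by $B$ acts through a positive root $\beta$, or it is $\mathbb G_m$ and conjugation is trivial. In the second case put $\beta=0$. In both cases $H_i\to H_i/H_{i-1}$ has a section.

By induction on $i$, it suffices to show that an $H_{i-1}$-stable subvariety $V\subseteq E\times^BY$ satisfies
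\begin{equation}\label{eq:step}
[V]=[V_1]+c(\beta)\cdot[V_2]
\end{equation}
for effective cycles $V_1,V_2$ with $H_i$-stable components.

Compactify $H_i/H_{i-1}$ to $\mathbb P^1$, let $B$ act by conjugation, and put $\mathbb P=E\times^B\mathbb P^1$. The identity element and the point $\infty$ define sections $D_{\mathrm{id}}$ and $D_\infty$ of $\mathbb P\to M$, and
\begin{equation}\label{eq:sections}
[D_{\mathrm{id}}]=[D_\infty]+c(\beta).
\end{equation}
For $\mathbb G_m$ this holds because $\mathbb P$ is a product. For $\mathbb G_a$, the complement of $D_\infty$ is the total space of $E\times^Bk_\beta$, whose tautological section has divisor $D_{\mathrm{id}}-D_\infty$ on $\mathbb P$.

In each chart consider the set
\[
\big\{(x,gH_{i-1},y):g\in H_i,\ (x,g^{-1}y)\in V\big\}.
\]
A change of chart acts by $(g,y)\mapsto(bgb^{-1},by)$, so these sets glue. Using a section of $H_i\to H_i/H_{i-1}$, we see that the result is locally isomorphic to $(H_i/H_{i-1})\times V$. Let $\Gamma$ be its closure in $\mathbb P\times_M(E\times^BY)$, and let $\mathrm{pr}$ be the projection to $E\times^BY$. Then $\Gamma$ is a subvariety contained in neither section, and $\mathrm{pr}_*(D_{\mathrm{id}}\cdot\Gamma)=V$. By \eqref{eq:sections}, equation \eqref{eq:step} holds with
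\[
V_1=\mathrm{pr}_*(D_\infty\cdot\Gamma),\qquad V_2=\mathrm{pr}_*\Gamma.
\]
In a chart, let $H_i$ act on $\mathbb P^1$ by translation and on $Y$ as given. This action preserves $\Gamma$ and $D_\infty$, and $\mathrm{pr}$ is equivariant. Since $H_i$ is connected, all components of $V_1$ and $V_2$ are $H_i$-stable.\qed

\subsection{Proof of Proposition \ref{prop:theta}}
Write $\mathfrak q=\operatorname{Lie}Q$. For $\alpha\in\Delta_Q$, let $\mathfrak q_\alpha\subset\mathfrak q$ be the standard parabolic subalgebra with simple Levi roots $\Delta_Q\setminus\{\alpha\}$. Let $\chi_\alpha$ be the character of $B$ on $\det(\mathfrak q/\mathfrak q_\alpha)$. The class $h_\alpha=c(\chi_\alpha)$ is the determinant of a quotient of $\rho^*\ad(F_Q)$, so it is nef.

The character $\chi_\alpha$ is a negative multiple of the fundamental weight of the root system $\Phi_Q$ attached to $\alpha$. Hence the $\chi_\alpha$ form a basis of $\mathbb Q\Phi_Q$, and $h$ is a combination of all the $h_\alpha$ with positive coefficients. In particular $h$ is nef. It is also $\rho$-ample.

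We next show that $\rho_*h^{e+1}=0$. For this we may pull back to a smooth curve mapping to $S$. The bundle $\rho_*\mathcal O(-mK_{S'/S})$ is associated with a representation of $L/Z(L)$, so it has degree zero. For $m\gg0$, Riemann--Roch on the curve gives $\chi(-mK_{S'/S})=O(m^e)$. The top self-intersection of $h$ over the curve therefore vanishes.

Let $A$ be ample on $S$, put $s=\dim S$, and let $a_i=h^{e+i}\cdot A^{s-i}$. Then $a_0>0$ and $a_1=0$. The Khovanskii--Teissier inequalities \cite[\S1.6]{Lazarsfeld}, applied to ample perturbations of $h$ and $A$, give $a_1^i\ge a_0^{i-1}a_i$. So $a_i=0$ for all $i\ge1$. The class $H=h+A$ is ample, and we have shown that $h^{e+1}\cdot H^{s-1}=0$.

Let $V\subseteq S'$ be a subvariety of dimension $e+1$. It is a component of a complete intersection, so $mH^{s-1}-[V]$ is effective for some $m$. Hence $h^{e+1}\cdot V=0$, which proves (1). This number is a positive combination of the nonnegative numbers $h^e\cdot h_\alpha\cdot V$, so these vanish too. Thus $\theta\cdot c(\chi)=0$ for $\chi\in\mathbb Q\Phi_Q$. For $\chi\in X(Q)$ we have $c(\chi)=\rho^*\nu(\chi)$. This proves (2).

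For (3), it is enough to treat $\alpha\in\Delta\setminus\Delta_Q$. Let $\mathfrak a\subset\mathfrak q$ be the sum of the root spaces of the positive roots that lie neither in $\Phi_Q$ nor in $\alpha+\mathbb Z\Phi_Q$. This is a $Q$-submodule. Modulo $\mathbb Z\Phi_Q$, the weights of $\mathfrak q/\mathfrak a$ are $0$ and $\alpha$, and the latter occurs. So the nef class $c_1(F_Q\times^Q\mathfrak q/\mathfrak a)$ is a positive multiple of $\nu(\alpha)$.

For (4), we use Vistoli's theorem \cite{Vistoli}: if $E$ is a principal bundle under a connected reductive group over a smooth base, the rational Chow ring of its bundle of Borel subgroups is generated over that of the base by the first Chern classes of characters. Apply it to $S'\to S$ and to $p_1:S''\to S'$. It shows that $N^*(S'')$ is spanned by the classes $p_1^*m_1\cdot p_2^*m_2\cdot a$, where $a\in N^*(S)$ and $m_1,m_2$ are monomials in the $c(\beta)$ with $\beta\in\Phi_Q$. By (2), both sides of (4) pair to zero with such a class unless $m_1=m_2=1$. In that case both pairings equal $\deg a$.\qed

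%----------------------------------------
\section{Flag bundles, nef cones and heights}
The hypotheses of \S\ref{s:main} remain in force. Let $P\supseteq B$ be parabolic, let $\cX=F/P$, and let $d=\dim G/P$. We write $w_0$ for the longest element of the Weyl group $W$, and put $v^*=w_0v$ for $v\in W/W_P$. Recall that $\ell(v^*)=d-\ell(v)$, and that $[X_w]\cdot[X_{v^*}]=\delta_{wv}$ when $\ell(w)=\ell(v)$. This section proves the following theorem and draws two consequences.

\begin{thm}\label{thm:flag}\leavevmode
\begin{enumerate}
\item If $Y$ is spherical, the pseudoeffective cones of $\cY$ are generated, as closed cones, by the classes $\pi^*[V]\cdot[O]_F$, where $V\subseteq S$ is a subvariety and $O\subseteq Y$ is a $B$-orbit closure. They are rational polyhedral if $S$ is a curve.
\item The $\sigma_w$ form an $N^*(S)$-basis of $N^*(\cX)$. There are unique classes $\sigma^v\in N^{\ell(v)}(\cX)$ with $\pi_*(\sigma_w\sigma^v)=\delta_{wv}$, and
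\begin{align*}
\Psef_j(\cX)&=\bigoplus_w\pi^*\Psef_{j-\ell(w)}(S)\cdot\sigma_w,\\
\Nef^j(\cX)&=\bigoplus_w\pi^*\Nef^{j-\ell(w)}(S)\cdot\sigma^w.
\end{align*}
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:product}
Let $S$ be a curve. On $\cX$, multiplication by a nef class preserves both nefness and pseudoeffectivity. In particular, nef classes are pseudoeffective.
\end{cor}

\subsection{Proofs of Theorem \ref{thm:flag} and Corollary \ref{cor:product}}
\begin{proof}[Proof of Theorem \ref{thm:flag}]
Let $Z\subseteq S\times Y$ be a $B$-stable subvariety. There are finitely many $B$-orbits in $Y$, so $Z\cap(S\times O^\circ)$ is dense in $Z$ for some orbit $O^\circ$. Hence $Z=V\times O$, where $O$ is the closure of $O^\circ$. Since $F_B\times^BO$ is flat over $S$, the projection formula gives $[V\times O]_F=\pi^*[V]\cdot[O]_F$. Now (1) follows from Theorem \ref{thm:main}. On a curve there are only two classes $[V]$, so the list of generators is finite.

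For (2), note that $\sigma_w$ restricts to $[X_w]$ on a fiber of $\pi$, because $\theta$ has degree one on the fibers of $\rho$. The class $\pi_*(\sigma_w\sigma_{v^*})$ has codimension $\ell(v)-\ell(w)$ in $S$. It vanishes if $\ell(v)<\ell(w)$ and equals $\delta_{wv}$ if $\ell(v)=\ell(w)$. These classes therefore form a unitriangular matrix over $N^*(S)$. It follows that the $\sigma_w$ are linearly independent over $N^*(S)$. They span by (1), and the dual basis exists because the matrix is invertible.

The direct sum in the first formula is closed, so it equals $\Psef_j(\cX)$ by (1). The second formula is its dual.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:product}]
As in \cite{KN,Graham}, we use the diagonal. The variety $\cX\times_S\cX$ is a flag bundle for the $G\times G$-bundle $F\times_SF$, which has the nef reduction $F_Q\times_SF_Q$. By Proposition \ref{prop:theta}(1), the class $\theta$ of this reduction is $p_1^*\theta\cdot p_2^*\theta$. Its twisted Schubert classes are therefore the products $\mathrm{pr}_1^*\sigma_u\cdot\mathrm{pr}_2^*\sigma_v$.

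The pushforward of $\sigma_w$ along the diagonal is pseudoeffective. Its coefficients in this basis are $c_{uv}^w=\pi_*(\sigma^u\sigma^v\sigma_w)$. By Theorem \ref{thm:flag}, each of them is a nonnegative multiple of $[S]$ or of a point. The corollary now follows from
\[
\sigma^u\sigma^v=\sum_wc_{uv}^w\,\sigma^w,\qquad\sigma^u\sigma_w=\sum_vc_{uv}^w\,\sigma_v.\qedhere
\]
\end{proof}

\subsection{The Chevalley formula and heights}
Let $S=C$ be a curve, and identify $N^1(C)$ with $\mathbb R$. Let $\lambda$ be a strictly antidominant character of $P$, so that $\cL_\lambda=F\times^Pk_\lambda$ is relatively ample. Put $\zeta_w=\nu(w\lambda)$. For the canonical reduction in characteristic zero, these numbers are the successive minima of the height attached to $\cL_\lambda$ \cite[Theorem 2.1]{FLQ}.

On $X_w$, the line bundle $G\times^Pk_\lambda$ has a $B$-eigensection of weight $w\lambda$. Its divisor is $\sum_{u\lessdot w}m(u,w)X_u$, where $u\lessdot w$ means that $X_u$ is a Schubert divisor in $X_w$, and the $m(u,w)>0$ are Chevalley's multiplicities. On $F_B\times^BX_w$, this eigensection becomes a section of $\cL_\lambda\otimes(F_B\times^Bk_{w\lambda})^{-1}$. Applying $R$ to its divisor gives
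\begin{equation}\label{eq:chevalley}
\cL_\lambda\cdot\sigma_w=\zeta_w\,f\sigma_w+\sum_{u\lessdot w}m(u,w)\,\sigma_u.
\end{equation}

Let $Z$ be a nonzero effective real $j$-cycle on the generic fiber of $\cX$, with closure $\mathcal Z$. Its normalized height is
\[
h_\lambda(Z)=\frac{\cL_\lambda^{j+1}\cdot\mathcal Z}{(j+1)\,\cL_\lambda^j\cdot f\cdot\mathcal Z}.
\]
Suppose that $Z$ has class $\sum_wa_w[X_w]$ on the geometric generic fiber. To each chain $\gamma=(1=u_0\lessdot u_1\lessdot\dots\lessdot u_j)$ attach the numbers
\[
m(\gamma)=a_{u_j}\prod_{i=1}^jm(u_{i-1},u_i),\qquad\zeta(\gamma)=\frac{\zeta_{u_0}+\dots+\zeta_{u_j}}{j+1}.
\]

\begin{cor}\label{cor:height}
We have
\[
h_\lambda(Z)\ge\frac{\sum_\gamma m(\gamma)\,\zeta(\gamma)}{\sum_\gamma m(\gamma)}.
\]
The right side is the infimum of the heights of effective real cycles in the class of $Z$.
\end{cor}

\begin{proof}
Put $z=\sum_wa_w\sigma_w$. Iterating \eqref{eq:chevalley} and using $f^2=0$, we obtain
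\[
\cL_\lambda^j\cdot f\cdot z=\sum_\gamma m(\gamma),\qquad\cL_\lambda^{j+1}\cdot z=(j+1)\sum_\gamma m(\gamma)\,\zeta(\gamma).
\]
By Theorem \ref{thm:flag}, $[\mathcal Z]-z$ is a nonnegative combination of Schubert varieties in a fiber. It has nonnegative degree with respect to $\cL_\lambda$, and the inequality follows.

The class $\theta$ is a limit of effective curve classes $\theta_i$ on $S'$, which we may scale to have degree one over $C$. The classes $\rho_*\big(\theta_i\cdot\sum_wa_w[F_B\times^BX_w]\big)$ are effective, restrict to $\sum_wa_w[X_w]$ on a fiber, and converge to $z$. Discarding vertical components does not increase the degree with respect to $\cL_\lambda$. So the bound is optimal.
\end{proof}

\subsection{Grassmann bundles}\label{ss:grassmann}
We justify the formulas of \S\ref{ss:example}. On $S'$, the Harder--Narasimhan filtration of $E$ is refined by a full flag $E_1\subset\dots\subset E_n$. Put $y_i=c_1(E_i/E_{i-1})$, and let $x_1,\dots,x_r$ be the Chern roots of the universal quotient. By the Kempf--Laksov formula, the Schubert subbundle indexed by $\kappa$ has class
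\[
s_\kappa(x|y)=\frac{\det\big((x_a-y_1)\cdots(x_a-y_{\kappa_i+r-i})\big)_{a,i}}{\det\big(x_a^{r-i}\big)_{a,i}}.
\]
The dual basis is obtained by reversing the order of $y_1,\dots,y_n$ and replacing $\kappa$ with the complementary partition. For both facts see \cite[Chapter 9]{AF}.

The ring homomorphism $R$ fixes the Chern classes of the universal quotient and sends $y_i$ to $\mu_if$. Since $f^2=0$, it replaces the product $(x_a-y_1)\cdots(x_a-y_m)$ with $x_a^m-\delta_m^+fx_a^{m-1}$. Expanding the determinant by columns gives $R(s_\kappa(x|y))=s_\kappa^+$. With the variables reversed we get $s_\kappa^-$. Since $R$ commutes with pushforward to the base, the $s_\kappa^-$ form the dual basis. Theorem \ref{thm:flag} now gives the stated cones.

%----------------------------------------
\section{Effective cones and semistability}
From now on $\operatorname{char}k=0$, the base is a curve $C$, and $F_Q$ is the canonical reduction. We prove two theorems.

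\begin{thm}\label{thm:eff}
Let $z=\sum_wa_w\sigma_w+\sum_vb_vf\sigma_v\in\Psef_j(\cX)$, and consider the condition
\begin{equation}\label{eq:star}
b_{s_\alpha w}>0\quad\text{whenever }a_w>0,\ \alpha\in\Delta_Q\text{ and }\ell(s_\alpha w)=j.
\end{equation}
If \eqref{eq:star} holds, then $z$ is effective. The converse holds if $F$ is generic.
\end{thm}

\begin{thm}\label{thm:ss}
Let $G$ be simple, $P\ne G$ and $1\le j\le d$. Then $F$ is semistable if and only if $\Psef_j(\cX)=\Nef^{d+1-j}(\cX)$.
\end{thm}

Both are reduced to statements about divisors on $\cB=F/B$, by a variant of the classical construction of the Chow form.

\subsection{Incidence divisors}
Fix $v\in W/W_P$ with $\ell(v)=j$, and let
\[
U=\{(gB,x):x\in gX_{v^*}\}\subseteq G/B\times G/P.
\]
The projections $p:U\to G/B$ and $q:U\to G/P$ are equivariant maps to homogeneous spaces, so they are flat. Put $I=p_*q^*$. This operator takes an effective cycle of dimension $j-1$ on $G/P$ to an effective divisor on $G/B$.

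The subvariety $F\times^GU\subseteq\cB\times_C\cX$ defines in the same way a linear map $I:N_j(\cX)\to N^1(\cB)$, which takes subvarieties to effective divisors. Its transpose $q_*p^*$ also preserves effectivity, so $I$ takes nef classes to nef classes.

\begin{lem}\label{lem:incidence}
Let $\ell(u)=j$ and $\ell(w)=j-1$.
\begin{enumerate}
\item $I(f\sigma_u)=\delta_{uv}f$ and $I(\sigma_w)=[I(X_w)]_F$. The divisor $I(X_w)$ is effective and $B$-stable.
\item If $v=s_\alpha w$ with $\alpha\in\Delta$, then $D_\alpha=\overline{Bs_\alpha w_0B}/B$ is a component of $I(X_w)$.
\end{enumerate}
\end{lem}

\begin{proof}
On a fiber, $I(X_u)=([X_u]\cdot[X_{v^*}])\,[G/B]$, which gives the first formula. As $U$ is $G$-stable, $I$ preserves $B$-stable cycles and commutes with twisting. As $I$ is a correspondence over $C$, it commutes with $R$. This proves (1).

For (2), the translate $s_\alpha w_0X_{v^*}$ contains the point $s_\alpha vP=wP$ of $X_w$. So the closed $B$-stable set $p(q^{-1}X_w)$ contains $s_\alpha w_0B$, and hence the divisor $D_\alpha$. All components of $q^{-1}X_w$ have dimension $\dim D_\alpha$, so one of them is generically finite onto $D_\alpha$.
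\end{proof}

\subsection{Twisted divisors on the full flag bundle}
Part (2) of the next lemma uses the weight description of Harder--Narasimhan filtrations, as in \cite[\S5.1]{Schieder} and \cite{FLQ}.

\begin{lem}\label{lem:divisor}
Let $D$ be a nonzero effective $B$-stable divisor on $G/B$.
\begin{enumerate}
\item If $G$ is simple and $[D]_F$ is nef, then $F$ is semistable.
\item If $F$ is generic and $[D]_F$ is the class of an effective divisor with integer coefficients, then $D$ has no component $D_\alpha$ with $\alpha\in\Delta_Q$.
\end{enumerate}
\end{lem}

\begin{proof}
After replacing $D$ with a multiple, we may assume that $\mathcal O(D)$ is $G$-linearized. Let $\cM$ be the associated line bundle on $\cB$. By the Borel--Weil theorem, $V=H^0(G/B,\mathcal O(D))$ is irreducible. The section $s$ defining $D$ is a $B$-eigenvector, so it has the highest weight $\chi$, and $\chi\ne0$. As in the proof of \eqref{eq:chevalley},
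\[
[D]_F=c_1(\cM)-\nu(\chi)f.
\]

(1) The section $s$ does not vanish at $w_0B$. Hence $T$ acts on the fiber of $\mathcal O(D)$ by $\chi$ at $w_0B$, and by $w_0\chi$ at the base point. Let $\sigma_1\in\Psef_1(\cB)$ be the twisted class of the base point. Then
\[
0\le[D]_F\cdot\sigma_1=-\nu(\chi-w_0\chi).
\]
The weight $\chi-w_0\chi$ is dominant and nonzero. Since $G$ is simple, every simple root occurs in it with a positive coefficient. So $\nu$ vanishes on $\Delta$, which means that $Q=G$.

(2) A line bundle on $\cB$ that is numerically trivial on the fibers is pulled back from $C$. An effective divisor of class $[D]_F$ therefore gives a nonzero map
\[
A\longrightarrow\pi_*\cM=F_Q\times^QV,
\]
where $A$ is a line bundle of degree $\nu(\chi)$.

Let $V'\subseteq V$ be the sum of the weight spaces with weights in $\chi+\mathbb Z\Phi_Q$. It is a $Q$-submodule, and it is the irreducible $L$-module of highest weight $\chi$. Every weight $\mu$ of $V/V'$ satisfies $\nu(\mu)<\nu(\chi)$, because $\nu$ is positive on $\Delta\setminus\Delta_Q$. The composition factors of $V/V'$ thus give stable bundles of slope less than $\deg A$. So $A$ maps into $F_Q\times^QV'$.

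This bundle is stable of slope $\deg A$, so it has rank one. Hence $s$ is a $Q$-eigenvector, and every component of $D$ is $Q$-stable. But $s_\alpha D_\alpha$ contains $w_0B$, so $D_\alpha$ is not $Q$-stable for $\alpha\in\Delta_Q$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:eff}}
Assume \eqref{eq:star}. The variety $S'$ is the full flag bundle of the Levi bundle, whose adjoint bundle is nef. The twisted class of the base point of $Q/B$ is $\theta$. For $\alpha\in\Delta_Q$, let $l_\alpha$ be the class of the line $P_\alpha/B$ in a fiber of $\rho$, where $P_\alpha$ is the minimal parabolic subgroup attached to $\alpha$. By Theorem \ref{thm:flag} for the group $L$, the classes $\theta$ and $l_\alpha$ form a basis of $N_1(S')$ and generate $\Psef_1(S')$. For $\epsilon>0$, the class $\theta+\epsilon\sum_\alpha l_\alpha$ lies in the interior of this cone, so it is effective.

Since $F_B\times^BX_w$ is flat over $S'$, the map $a\mapsto\rho_*(a\cdot[F_B\times^BX_w])$ preserves effectivity. It sends $\theta$ to $\sigma_w$. The map $P_\alpha\times^BX_w\to G/P$ is birational onto $X_{s_\alpha w}$ if $\ell(s_\alpha w)=\ell(w)+1$, and has image $X_w$ otherwise. So $l_\alpha$ is sent to $f\sigma_{s_\alpha w}$ in the first case and to zero in the second. For $\ell(w)=j-1$, the class
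\[
\sigma_w+\epsilon\sum_{\alpha\in\Delta_Q,\ \ell(s_\alpha w)=j}f\sigma_{s_\alpha w}
\]
is therefore effective. If $\epsilon$ is small, \eqref{eq:star} shows that $z$ is a nonnegative combination of these classes and of the effective classes $f\sigma_v$.

Conversely, let $F$ be generic. Condition \eqref{eq:star} is preserved by nonnegative combinations of pseudoeffective classes, so we may assume that $z$ is the class of a subvariety $Z$. The $a_w$ are then integers, as one sees by restricting to a fiber. Suppose that $a_w>0$ and $b_v=0$, where $v=s_\alpha w$, $\ell(v)=j$ and $\alpha\in\Delta_Q$. Use the operator $I$ attached to $v$. By Lemma \ref{lem:incidence}, the effective divisor $I(Z)$ has class $[D]_F$, where
\[
D=\sum_{\ell(u)=j-1}a_u\,I(X_u)
\]
contains $D_\alpha$. This contradicts Lemma \ref{lem:divisor}(2).\qed

\subsection{Proof of Theorem \ref{thm:ss}}
By Corollary \ref{cor:product}, the nef cone is always contained in the pseudoeffective cone.

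If $F$ is semistable, then $\nu=0$. By Theorem \ref{thm:main}(2), we may replace $\cX$ with $C\times G/P$. There the generators $C\times X_w$ and $\{x\}\times X_v$ of complementary pseudoeffective cones have intersection numbers $0$ or $1$. So every pseudoeffective class is nef.

Conversely, suppose that every class in $\Psef_j(\cX)$ is nef. Choose $w$ with $\ell(w)=j-1$. Since $X_w\ne G/P$, it is not stable under every minimal parabolic subgroup. So there is $\alpha\in\Delta$ such that $v=s_\alpha w$ has length $j$. Use the operator $I$ attached to $v$. By Lemma \ref{lem:incidence}, the divisor $D=I(X_w)$ is nonzero, and $[D]_F=I(\sigma_w)$ is nef. Lemma \ref{lem:divisor}(1) shows that $F$ is semistable.\qed

%----------------------------------------
\end{document}
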